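\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\dd}{\mathrm{d}}

\title{Beating Competitive Ratio $e$ for Graphic Matroid Secretary\\ on Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{graphic matroid secretary problem}, the edges of a weighted graph arrive in random order and an online algorithm selects a forest. Banihashem, Hajiaghayi, Kowalski, Krysta, Mittal, and Olkowski obtained competitive ratio $3.95$, and $3.77$ for simple graphs. The recent proofs of the strong matroid secretary conjecture lower the ratio to $e$, which is optimal over all graphs, and even over graphs of any fixed girth.

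We determine exactly when $e$ can be beaten. A class of graphs admits a competitive ratio below $e$ if and only if it has bounded degeneracy, or equivalently bounded arboricity. This holds whether or not the graph is known in advance. It covers simple planar graphs, graphs of bounded degree, and graphs of logarithmic girth.

For known graphs we also determine the order of the improvement. The best fraction of the optimum that can be guaranteed on graphs of degeneracy $d$ is $1/e+\Theta(1/d)$. For graphs revealed online, it lies between $1/e+2^{-O(d)}$ and $1/e+O(1/d^2)$.
\end{abstract}

\section{Introduction}

In a secretary problem, weighted items are shown in uniformly random order, and each must be taken or discarded on the spot. If only one of $j$ items may be taken, the best comparison-based rule finds the heaviest with a probability $\sigma_j$ that satisfies $1/e\le\sigma_j\le 1/e+1/j$ (see~\cite{Fer89}). Babaioff, Immorlica, Kempe, and Kleinberg~\cite{BIKK18} asked what happens when the chosen items must be independent in a matroid. Their \emph{matroid secretary conjecture} predicted a constant competitive ratio, and its strong form predicted the ratio $e$.

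Graphic matroids, in which the items are edges and the feasible sets are forests, have been a central test case. The ratio for graphs fell from $16$~\cite{BIKK18} to $2e$~\cite{KP09} and then to $4$~\cite{STV21}. Banihashem et al.~\cite{BHKKMO25} reached $3.95$ in general and $3.77$ for simple graphs. B\'erczi, Livanos, Soto, and Verdugo~\cite{BLSV25} also went below $4$, with ratio $3.72$ for simple graphs. In 2026, Singla~\cite{Sin26} proved the matroid secretary conjecture. The ratio $e$ followed for linear matroids~\cite{ABHM26,BDLSV26} and then for all matroids~\cite{Hua26,ABHHMS26}. For a known graph with $m$ edges, the algorithms of~\cite{ABHM26,BDLSV26} collect a $\sigma_m$ fraction of the optimum, so their advantage over $1/e$ vanishes as the graph grows.

It remains to ask which graphs are really as hard as the single-choice problem. Banihashem et al.~\cite{BHKKMO25} showed that forbidding cycles below a fixed length does not bring the ratio under $e$. We show that the deciding property is sparsity.

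\subsection{Our results and techniques}

A graph has \emph{degeneracy} at most $d$ if its vertices can be ordered so that each has at most $d$ edges to later vertices, counting parallel edges. Degeneracy and arboricity agree up to a factor of $2$. An algorithm is \emph{ordinal} if it uses weights only through comparisons. Our main result is an improvement over $1/e$ that does not depend on the size of the graph.

\begin{theorem}\label{thm:main}
For every graph of degeneracy at most $d$, given in advance, there is an ordinal algorithm for the graphic matroid secretary problem with
\[
\E[w(\ALG)]\ \ge\ \Bigl(\frac1e+\frac{10^{-13}}{d}\Bigr)\OPT .
\]
\end{theorem}

We first design an \emph{ideal process} that may select edges after they have passed. Starting at time $1/e$, it repeatedly selects a random edge of the current greedy forest and contracts it. This alone earns $\OPT/e$. We precede it by a short phase in which each vertex has a small chance of selecting its heaviest sampled edge. That chance is slightly higher if unusually many of the vertex's edges to later vertices have been sampled. An optimal edge contributes to this count when it is available to be selected, but not when it is still to come and could be blocked. The resulting bias has order $1/\sqrt d$. A phase of length $q$ therefore gains order $q/\sqrt d$ and costs order $q^2$, which leaves order $1/d$.

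There are two difficulties. First, up to $d$ optimal edges may be counted at the same vertex, and they cannot all profit from its bias. For these edges we show that either their competitors are parallel to them, which permits a second count, or the competitors consume less rank than the basic analysis charges. Second, the ideal process must be implemented online. Our implementation loses weight only through the dependence of the biases on individual edges, and the gain pays for this loss.

The same framework beats $e$ when the graph is revealed together with the weights.

\begin{theorem}\label{thm:unknown}
There is an ordinal algorithm that is told only $d$ and the number of edges, and that satisfies $\E[w(\ALG)]\ge(1/e+2^{-O(d)})\,\OPT$ on every graph of degeneracy at most $d$.
\end{theorem}

Let $\rho(G)$ be the supremum of the fractions of $\OPT$ that can be guaranteed on a known graph $G$, by algorithms that may use numerical weights. The next theorem shows that the order $1/d$ in Theorem~\ref{thm:main} is tight, that every dense graph is hard, and that Theorem~\ref{thm:main} fails without knowledge of the graph.

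\begin{theorem}\label{thm:hard}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For all $d,g$, some graph $G$ of degeneracy at most $d$ and girth at least $g$ has $\rho(G)\le\sigma_d+\varepsilon$.
\item[(b)] There is a $d_0$ such that every graph $G$ of degeneracy at least $d_0$ has $\rho(G)\le1/e+\varepsilon$.
\item[(c)] An algorithm that is told only $d$, the vertex set, and the number of edges cannot guarantee more than $(1/e+O(1/d^2))\,\OPT$ on all graphs of degeneracy at most $d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
A class of graphs admits a competitive ratio below $e$ if and only if its degeneracy is bounded. This holds both for known graphs and for graphs revealed online. In particular, for $g(n)\ge3$, requiring $n$-vertex graphs to have girth at least $g(n)$ permits a ratio below $e$ if and only if $g(n)=\Omega(\log n)$.
\end{corollary}

\begin{table}[h]
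\centering
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Graph} & \textbf{Previous guarantee} & \textbf{Our guarantee} & \textbf{Our upper bound}\\
\midrule
Known & $\sigma_m\to1/e$ \cite{ABHM26,BDLSV26} & $1/e+\Omega(1/d)$ & $1/e+1/d$\\
Revealed online & $1/e$ \cite{Hua26,ABHHMS26} & $1/e+2^{-O(d)}$ & $1/e+O(1/d^2)$\\
\bottomrule
\end{tabular}
\caption{Fraction of $\OPT$ obtainable on arbitrarily large graphs of degeneracy $d\ge3$.}
\end{table}

We have not optimized constants, and we determine neither the constant in $\Theta(1/d)$ nor the exact rate for graphs revealed online. Unlike those of~\cite{Hua26,ABHHMS26}, our guarantees concern the expected weight and not each optimal edge separately, and we do not claim polynomial running time.

\section{Related work}

Huang~\cite{Hua26} and Abdi et al.~\cite{ABHHMS26} obtain the ratio $e$ for all matroids. The method of~\cite{ABHHMS26} is to prescribe the distribution of the accepted set in continuous time, and to realize it online subject to capacity and consistency conditions. We adopt this viewpoint. Lemma~\ref{lem:implement} is a variant of their realization theorem that tolerates violated capacities, and we apply it to different distributions. The rank estimate in Lemma~\ref{lem:phase2} is a counterpart of the subspace invariant of~\cite{ABHM26,BDLSV26}.

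Soto~\cite{Sot13} gave an algorithm whose competitive ratio is the density $\max_X|X|/r(X)$ of the matroid. It beats $e$ when the density is below $e$, which already fails for simple planar graphs. Directing edges along a vertex order and letting each vertex choose an edge goes back to Korula and P\'al~\cite{KP09}.

Parts (a) and (b) of Theorem~\ref{thm:hard} adapt the bipartite embedding and minimax argument of~\cite{BHKKMO25}. The use of Ramsey's theorem to pass to ordinal rules is due to Moran, Snir, and Manber~\cite{MSM85}; see also~\cite{CDFS19,BHKKMO25}. Part (c) uses Bruss's model~\cite{Bru84} of an unknown number of items with uniform arrival times.

\section{Preliminaries}

\paragraph{Graph notation.}
Graphs $G=(V,E)$ have $m$ edges and no loops, and may have parallel edges. Given a vertex order witnessing degeneracy at most $d$, we direct each edge from its earlier endpoint, the \emph{tail}, to its later endpoint, the \emph{head}. Out-degrees are then at most $d$, and parallel edges have the same direction. For $X\subseteq E$, let $V(X)$ be the set of endpoints of edges in $X$. For $v\in V(X)$, let $\tp_v(X)$ be the heaviest edge of $X$ at $v$. Ties are broken by a fixed order. We write $a_+=\max\{a,0\}$.

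\paragraph{Graphic matroids.}
Let $r(X)$ be the size of a spanning forest of $X$, and let $r(X\mid A)=r(X\cup A)-r(A)$. Let $B(S\mid A)$ be the set of edges $f\in S$ that are not spanned by $A$ together with the edges of $S$ heavier than $f$. This is the greedy forest of $S$ after contracting $A$. Put $B(S)=B(S\mid\emptyset)$. A \emph{prefix} is a set consisting of the $i$ heaviest edges of $G$, for some $i$. We use the following standard facts.
\begin{enumerate}
\item[(G1)] If $A$ is a forest, then so is $A\cup B(S\mid A)$. For every prefix $H$, we have $|B(S\mid A)\cap H|=r(S\cap H\mid A)$.
\item[(G2)] If $f\in B(S\mid A)$, $f\in S'\subseteq S$, and $A'\subseteq A$, then $f\in B(S'\mid A')$.
\item[(G3)] Every edge $\tp_v(S)$ belongs to $B(S)$.
\end{enumerate}

\paragraph{Problem.}
Nonnegative weights $w$ are fixed, and the edges arrive in uniformly random order, revealing their endpoints and weights. The algorithm decides on each edge when it arrives, and the accepted set $\ALG$ must be a forest. It is \emph{$c$-competitive} if $c\,\E[w(\ALG)]\ge\OPT$, where $\OPT=w(B(E))$. The weight vector is a nonnegative combination of indicators of prefixes. By (G1), to prove $\E[w(\ALG)]\ge\gamma\,\OPT$ it therefore suffices to prove $\E|\ALG\cap H|\ge\gamma\, r(H)$ for every prefix $H$.

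The algorithm draws $m$ independent uniform numbers in $[0,1]$ and assigns them to the arrivals in increasing order. The edges then have independent uniform arrival times. We write $S_t$ for the set of edges that have arrived by time $t$.

\section{Improved bounds for sparse graphs: proof of Theorem~\ref{thm:main}}

Section~\ref{sec:process} defines a family of algorithms, and Section~\ref{sec:gain} proves a guarantee for every member of the family. Section~\ref{sec:choice} chooses the member that yields Theorem~\ref{thm:main}.

\subsection{An ideal process and its online implementation}\label{sec:process}

\paragraph{Overview.}
Put $p=1/e$ and $\eta=10^{-3}$. Fix $0<q\le10^{-3}$ and let $s=p/(1+2q)$, so that $p-s=2qs\le q$. We call $R=S_s$ the \emph{sample}. Each vertex $v$ has an \emph{intensity} $x_v(R)$, which depends on $R$ only through the edges of $R$ at $v$ and their weight order. We require that $x_v(R)\in[1-\eta,1]$ if $v\in V(R)$, and that $x_v(R)=0$ otherwise.

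\begin{definition}
Given the arrival times, the \emph{ideal process} $(A_t)$ is empty until time $s$ and then grows in two phases.
\begin{enumerate}
\item During $(s,p]$, each vertex $v$ has an independent Poisson clock of rate $x_v(R)/(2s)$. When the clock rings, $v$ \emph{fires}, and $\tp_v(R)$ is added if it is not yet present.
\item During $(p,1]$, each edge of $B(S_t\mid A_t)$ is added at rate $1/t$.
\end{enumerate}
\end{definition}

By (G3) and (G1), $A_t$ is always a forest contained in $S_t$. Given the arrival times, a vertex $v$ fires at least once with probability $1-\exp(-qx_v(R))$.

Let $\mu_t(S,A)=\Pr[A_t=A\mid S_t=S]$. For $f\in S\setminus A$, let $y_t(S,A,f)$ be the expectation, given $S_t=S$, of $\ind{A_t=A}$ times the rate at which $f$ is added at time $t$. Define
\[
\hat y_t(S,A,f)=\min\bigl\{y_t(S,A,f),\ \mu_t(S-f,A)/t\bigr\}.
\]
These quantities are determined by the subgraph $S$, its weight order, and the intensity functions. They are thus available once $S$ has arrived. Algorithm~\ref{alg:main} uses them to imitate the ideal process, with the convention $0/0=0$.

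\begin{algorithm}[ht]
$A\gets\emptyset$, $\ALG\gets\emptyset$; reject all edges up to time $s$\;
\For{$t$ increasing from $s$ to $1$}{
  \eIf{an edge $f$ arrives at time $t$}{
    with probability $t\,\hat y_t(S_t,A,f)/\mu_t(S_t-f,A)$, add $f$ to $A$ and to $\ALG$\;
  }{
    add each $f\in S_t\setminus A$ to $A$ only, at rate $\bigl(y_t(S_t,A,f)-\hat y_t(S_t,A,f)\bigr)/\mu_t(S_t,A)$\;
  }
}
\caption{Online implementation of the ideal process.}
\label{alg:main}
\end{algorithm}

\paragraph{Analysis.}
The algorithm adds $f$ to $A$ only if $y_t(S_t,A,f)>0$. Hence $A$ remains a forest, and so does $\ALG\subseteq A$. We first identify what the implementation loses.

\begin{lemma}\label{lem:implement}
Let $\ell_t(S,f)=\sum_{A\not\ni f}\bigl(y_t(S,A,f)-\mu_t(S-f,A)/t\bigr)_+$ for $f\in S$, and $\ell_t(S,f)=0$ for $f\notin S$. Then
\[
\Pr[f\in\ALG]=\Pr[f\in A_1]-\int_s^1\E[\ell_t(S_t,f)]\,\dd t .
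\]
\end{lemma}
\begin{proof}
Put $P_t(S)=t^{|S|}(1-t)^{m-|S|}$, so that the ideal pair $(S_t,A_t)$ has law $P_t(S)\mu_t(S,A)$. Given the past, each unseen edge arrives at rate $1/(1-t)$, and $P_t(S-f)/(1-t)=P_t(S)/t$. The law therefore evolves by two kinds of probability flow:
\[
(S-f,A)\to(S,A)\ \text{ of size }P_t(S)\frac{\mu_t(S-f,A)}t,\qquad
(S,A)\to(S,A+f)\ \text{ of size }P_t(S)\,y_t(S,A,f).
\]
Now apply the transition rates of Algorithm~\ref{alg:main} to this same law. Both flows are reduced by $P_t(S)\hat y_t(S,A,f)$, and this amount goes directly from $(S-f,A)$ to $(S,A+f)$. The net flow into each state is unchanged.

Thus the ideal law solves the forward equation of the algorithm's finite Markov chain. The rates of that chain are bounded on compact subintervals of $[s,1)$, and the two laws agree at time $s$. By uniqueness they agree at all times. Finally, $\Pr[f\in A_1]$ and $\Pr[f\in\ALG]$ are the time integrals of $\sum_{S,A}P_t(S)y_t(S,A,f)$ and $\sum_{S,A}P_t(S)\hat y_t(S,A,f)$, respectively.
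\end{proof}

We next bound the loss by the sensitivity of the intensities. For $f\in B(R)$ and an endpoint $v$ of $f$, define
\[
\Delta_{f,v}=\begin{cases}
\bigl(x_v(R-f)-x_v(R)\bigr)_+&\text{if }f=\tp_v(R),\\
\bigl|x_v(R-f)-x_v(R)\bigr|&\text{otherwise.}
\end{cases}
\]
Let $\Delta_f$ be the sum of $\Delta_{f,v}$ over the two endpoints, and put $\Delta_f=0$ if $f\notin B(R)$.

\begin{lemma}\label{lem:loss}
For every edge $f$, we have $\Pr[f\in\ALG]\ge\Pr[f\in A_1]-2q\,\E[\Delta_f]$.
\end{lemma}
\begin{proof}
For $t\in[s,p]$, let $M^t_R$ be the law of $A_t$ when the sample is $R$. We claim that if $f\in B(R)$ or $f\notin R$, then
\begin{equation}\label{eq:deficit}
\sum_{F\not\ni f}\bigl(M^t_R(F)-M^t_{R-f}(F)\bigr)_+\le q\Delta_f .
\end{equation}
This is trivial if $f\notin R$. Otherwise, couple the runs on $R$ and $R-f$ by using one common uniform variable per vertex to decide whether it has fired by time $t$. The left side is at most the probability that the first run omits $f$ and the two outputs differ. If the first run omits $f$, each vertex that fired in it has the same top edge in both runs. So the outputs can differ only if an endpoint $v$ of $f$ fires in exactly one run, and this must be the second run if $f=\tp_v(R)$. That event has probability at most $q\Delta_{f,v}$, which proves~\eqref{eq:deficit}.

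Now condition on $S_t=S$, where $f\in S$. The arrival times in $S$ are independent and uniform on $[0,t]$. Deleting $f$ gives the arrival times conditioned on $S_t=S-f$. The expectations in the next two paragraphs refer to this coupling.

\emph{First phase.} Let $t\in(s,p]$ and $R'=R-f$. Let $\lambda(R)\le1/s$ be the rate at which $f$ is added, which is zero unless $f\in B(R)$. The event $f\in R$ has probability $s/t$ and is independent of $R'$. Since $s\lambda\le1$,
\[
y_t(S,A,f)-\frac{\mu_t(S-f,A)}t
=\frac1t\,\E\bigl[s\lambda(R'+f)M^t_{R'+f}(A)-M^t_{R'}(A)\bigr]
\le\E\bigl[\lambda(R)\bigl(M^t_R(A)-M^t_{R-f}(A)\bigr)\bigr].
\]
By~\eqref{eq:deficit}, $\ell_t(S,f)\le(q/s)\,\E[\Delta_f]$.

\emph{Second phase.} Let $t>p$. Here $y_t(S,A,f)=\ind{f\in B(S\mid A)}\mu_t(S,A)/t$, so by (G2) we may assume $f\in B(S)$. Then either $f\in B(R)$ or $f\notin R$. Given the arrival times, let $K(F,A)$ be the probability of moving from $A_p=F$ to $A_t=A$, and let $K^-(F,A)$ be this probability with $f$ deleted. A trajectory that adds $a_1,\dots,a_j$ at times $\tau_1<\dots<\tau_j$ has density
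\[
\prod_{i=1}^j\frac{\ind{a_i\in B(S_{\tau_i}\mid F+a_1+\dots+a_{i-1})}}{\tau_i}\ \cdot\ \exp\Bigl(-\int_p^t\frac{r(S_\tau\mid A_\tau)}{\tau}\,\dd\tau\Bigr).
\]
If the trajectory avoids $f$, then deleting $f$ decreases none of the indicators, by (G2), and increases none of the ranks. Hence $K(F,A)\le K^-(F,A)$ whenever $f\notin A$. For such $A$,
\[
\mu_t(S,A)-\mu_t(S-f,A)\le\E\sum_{F\not\ni f}\bigl(M^p_R(F)-M^p_{R-f}(F)\bigr)_+K(F,A).
\]
Summing over $A$ and using~\eqref{eq:deficit} gives $\ell_t(S,f)\le(q/t)\,\E[\Delta_f]$.

Average over $S$ and apply Lemma~\ref{lem:implement}. The result follows because $(p-s)/s+\int_p^1\dd t/t=2q+1\le2$.
\end{proof}

\subsection{The gain from the first phase}\label{sec:gain}

\paragraph{Overview.}
Fix a prefix $H$ and a spanning forest $I$ of $H$. Write $H_t=H\cap S_t$ and $I_t=I\cap S_t$. A vertex that fires may earn an edge of $H$, and it may also use up rank needed in the second phase. We compare these effects vertex by vertex.

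A vertex of degree one in $H$ is a \emph{leaf}, and $N$ denotes the set of vertices of degree at least two in $H$. For a leaf $u$, let $f_u$ be its edge in $H$ and let $c_u$ be the other endpoint of $f_u$. Since $H$ is a prefix, $f_u$ is the heaviest edge of $G$ at $u$. Put
\[
D_u=x_u(R+f_u)-x_u(R-f_u).
\]
Root each tree of $I$ at a vertex of degree at least two, or at the tail if the tree is a single edge. Let $L$ be the set of leaves that are not roots. For $u\in L$, the parent edge of $u$ is $f_u$.

\begin{definition}
For $u\in L\cap V(R-f_u)$, let $z_u$ be the other endpoint of $\tp_u(R-f_u)$. A leaf $u\in L$ is \emph{stray} if $z_u$ is defined and $z_u\ne c_u$. For $z\in V$, let $J_z$ be the number of stray leaves $u$ with $z\in\{c_u,z_u\}$.
\end{definition}

The variables $z_u$ and $J_z$ depend only on the arrival times of edges outside $H$.

\paragraph{Analysis.}
Let $\omega$ be the measure on $[p,1]$ with density $p/t^2$. Direct integration gives
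\begin{equation}\label{eq:integrals}
\begin{gathered}
\int\dd\omega=1-p,\qquad \int t\,\dd\omega=p,\qquad \int t(t-p)\,\dd\omega=p(1-2p)>0.097,\\
\int(t-p)(1-t)^2\,\dd\omega=p\Bigl(4p+\frac{p^2-3}2\Bigr)>0.0144 .
\end{gathered}
\end{equation}
The rank that the first phase takes away from $I_t$ is
\[
O_t=|I_t|-r(I_t\mid A_p)=|A_p|-r(A_p\mid I_t).
\]

\begin{lemma}\label{lem:phase2}
$\E|A_1\cap H|\ge p\,r(H)+\E|A_p\cap H|-\int\E[O_t]\,\dd\omega$.
\end{lemma}
\begin{proof}
Fix $t\ge p$, and condition on $A_p$ and on all arrival times, so that $I_t$ is fixed. Adding an edge of $B(S_\tau\mid A_\tau)$ lowers $r(I_t\mid A_\tau)$ by one if $I_t\cup A_\tau$ spans that edge, and leaves it unchanged otherwise. By (G1), at most $r(I_t\mid A_\tau)$ edges are of the first kind. Each is added at rate $1/\tau$, so $\tau\,\E[r(I_t\mid A_\tau)]$ is nondecreasing on $[p,t]$. Hence
\[
\E[r(I_t\mid A_t)]\ge\frac pt\,r(I_t\mid A_p)=\frac pt\,(|I_t|-O_t).
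\]
By (G1), edges of $H$ are added at time $t$ at rate $r(H_t\mid A_t)/t\ge r(I_t\mid A_t)/t$. Take expectations and integrate over $[p,1]$, using $\E|I_t|=t\,r(H)$.
\end{proof}

The next lemma charges $O_t$ to the vertices of $V(H_t)$ that fire, and shows that stray leaves reduce the charge.

\begin{lemma}\label{lem:overlap}
We have
\[
\int\E[O_t]\,\dd\omega\le q\sum_{v}\int\E\bigl[x_v(R)\ind{v\in V(H_t)}\bigr]\,\dd\omega-\frac1{300}\sum_z\E\min\{1,qJ_z\}.
\]
\end{lemma}
\begin{proof}
Fix $t\ge p$ and let $W=V(I_t)$. Let $A'$ consist of the top edges of the fired vertices outside $W$, and $A''$ of the top edges of the fired vertices in $W$. Then $A_p=A'\cup A''$, and $A'$ is disjoint from $I_t$. Call the components of $(V,I_t\cup A')$ \emph{clusters}.

Let each vertex whose parent edge lies in $I_t$ point along that edge, and let each fired vertex outside $W$ point along its top edge. A vertex with no pointer is an \emph{anchor}. Every vertex has at most one pointer, and every edge of $I_t\cup A'$ carries at least one. By counting edges, each cluster contains at most one anchor. For the same reason, any cycle in $I_t\cup A'$ would be a directed cycle of pointers. Pointers from $W$ stay in $W$, so such a cycle would lie wholly in $I_t$ or wholly in $A'$, and both are forests. Thus $r(A'\mid I_t)=|A'|$, and
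\begin{equation}\label{eq:overlap}
O_t\le|A''|-r(A''\mid I_t\cup A')\le|A''|-C/2,
\end{equation}
where $C$ is the number of clusters that are joined to another cluster by an edge of $A''$. Since $W\subseteq V(H_t)$, we have $\E|A''|\le q\sum_v\E[x_v(R)\ind{v\in V(H_t)}]$.

To bound $C$, condition on the arrival times outside $H$. Call a stray leaf $u$ \emph{ready} if $f_u\in I_t\setminus R$ and both $c_u$ and $z_u$ are anchors. A ready leaf lies in $W$ and in the cluster of $c_u$. If it fires, its top edge joins this cluster to the different cluster of $z_u$. Therefore $C$ is at least the number of vertices $z$ such that some ready leaf $u$ with $z\in\{c_u,z_u\}$ fires.

A stray leaf $u$ is ready if $f_u$ arrives in $(s,t]$, the parent edges of $c_u$ and $z_u$ (where they exist) arrive after $t$, and $z_u$ does not fire. The edges involved are parent edges of distinct vertices, so they are distinct edges of $H$. Hence $u$ is ready with probability at least $\kappa_t=(1-q)(t-p)(1-t)^2$.

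Fix $z$ with $J_z>0$, and let $J'$ be the number of ready leaves among those counted by $J_z$. Readiness is determined by the arrival times and the clocks outside $W$. Given these, the ready leaves fire independently, and each has intensity at least $1-\eta$. One of the $J'$ leaves therefore fires with probability at least
\[
1-e^{-(1-\eta)qJ'}\ge\frac12\min\{1,qJ'\}\ge\frac{J'}{2J_z}\min\{1,qJ_z\}.
\]
It follows that $\E[C]\ge(\kappa_t/2)\sum_z\E\min\{1,qJ_z\}$. Substitute this in~\eqref{eq:overlap} and integrate. By~\eqref{eq:integrals}, $\frac14\int\kappa_t\,\dd\omega>1/300$.
\end{proof}

We can now state the general guarantee. Put $\psi(a)=\min\{a/8,3a\}$. Let $\Lambda$ be the sum of $\Delta_{f,v}$ over all $f\in H\cap B(R)$ and all endpoints $v$ of $f$ with $f\ne\tp_v(R)$.

\begin{lemma}\label{lem:master}
Algorithm~\ref{alg:main} satisfies
\begin{equation}\label{eq:master}
\frac{\E|\ALG\cap H|-p\,r(H)}q\ \ge\ 0.09|N|+\sum_{u\text{ leaf}}\bigl(\E[\psi(D_u)]-2q\bigr)+\frac1{300}\sum_z\E\min\Bigl\{\frac1q,J_z\Bigr\}-2\E[\Lambda].
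\end{equation}
\end{lemma}
\begin{proof}
Given $R$, an edge $f$ lies in $A_p$ with probability $1-e^{-a}\ge(1-q)a$, where $a\le2q$ is $q$ times the total intensity of the vertices whose top edge is $f$. Every vertex of $V(H_s)$ has its top edge in $H$. Hence $\E|A_p\cap H|\ge(1-q)q\sum_v\E[x_v(R)\ind{v\in V(H_s)}]$. Define the \emph{balance} of $v\in V(H)$ as
\[
b_v=\E\bigl[x_v(R)\ind{v\in V(H_s)}\bigr]-\int\E\bigl[x_v(R)\ind{v\in V(H_t)}\bigr]\,\dd\omega .
\]
By Lemmas~\ref{lem:loss}, \ref{lem:phase2}, and~\ref{lem:overlap}, the left side of~\eqref{eq:master} is at least
\[
\sum_{v\in V(H)}(b_v-q)+\frac1{300}\sum_z\E\min\Bigl\{\frac1q,J_z\Bigr\}-2\sum_{f\in H}\E[\Delta_f].
\]
Apart from $\Lambda$, the sum $\sum_{f\in H}\Delta_f$ has at most one term for each vertex, namely the term of its top edge. This term is at most $\eta$ for $v\in N$, and at most $(-D_u)_+$ for a leaf $u$.

Suppose that $v\in N$ has degree $j\ge2$ in $H$, and let $\phi(t)=1-(1-t)^j$. The function $\phi(t)/t=\sum_{i=0}^{j-1}(1-t)^i$ is decreasing, and $\phi(t)/t\le\phi(p)/p-(t-p)$ for $t\ge p$. By~\eqref{eq:integrals},
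\[
b_v\ge(1-\eta)\phi(s)-\int\phi\,\dd\omega\ge(1-\eta)\frac sp\,\phi(p)-\phi(p)+0.097\ge0.097-\eta-2q .
\]
So $v$ contributes at least $b_v-q-2\eta\ge0.09$.

For a leaf $u$, let $\xi^+=\E[x_u(R+f_u)]$ and $\xi^-=\E[x_u(R-f_u)]$. Both variables are independent of the arrival time of $f_u$. By~\eqref{eq:integrals},
\[
b_u=s\xi^+-\int\bigl(s\xi^++(t-s)\xi^-\bigr)\,\dd\omega=sp\,\E[D_u]-(p-s)\xi^-\ge sp\,\E[D_u]-q .
\]
Since $1/8\le sp\le1$, we have $spD_u-2(-D_u)_+\ge\psi(D_u)$. So $u$ contributes at least $\E[\psi(D_u)]-2q$.
\end{proof}

\subsection{Choosing the intensities}\label{sec:choice}

\paragraph{Overview.}
By Lemma~\ref{lem:master}, we want the intensity of a leaf to rise when its own edge joins the sample. We use one count for tails and another for heads. Let $d_v\le d$ be the out-degree of $v$, and let $\out_v(R)$ be the number of its out-edges in $R$. If $v$ is the head of $\tp_v(R)$, let $\miss_v(R)$ be the number of edges of $E\setminus R$ parallel to $\tp_v(R)$. Otherwise let $\miss_v(R)=0$. With $h(a)=\max\{-2,\min\{2,a\}\}$, define for $v\in V(R)$
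\[
x_v(R)=1-2\alpha+\alpha\, h\Bigl(\frac{\out_v(R)-s\,d_v}{\sqrt d}\Bigr)-\beta\min\Bigl\{1,\frac{\miss_v(R)}{\sqrt d}\Bigr\},
\]
and take
\[
\alpha=2\cdot10^{-5},\qquad\beta=5\cdot10^{-4},\qquad q=2\cdot10^{-7}/\sqrt d .
\]
These intensities are admissible because $4\alpha+\beta\le\eta$. They are the only part of the algorithm that uses advance knowledge of $G$.

\paragraph{Analysis.}
Call a leaf $u$ a \emph{tail leaf} or a \emph{head leaf} according to which end of $f_u$ it is. Every head leaf belongs to $L$. For a vertex $c$, let $L_c$ be the set of head leaves $u$ with $c_u=c$, and put $L^*=\bigcup_{c\in N}L_c$.

\begin{lemma}\label{lem:tail}
Every tail leaf $u$ satisfies $\E[\psi(D_u)]\ge3\alpha/(32\sqrt d)$.
\end{lemma}
\begin{proof}
We have $\miss_u(R+f_u)=0$, and $h$ is nondecreasing, so $D_u\ge0$. The variable $X=\out_u(R-f_u)$ is binomial with mean $s(d_u-1)$ and variance at most $d/4$. By Chebyshev's inequality, it is within $\sqrt d$ of its mean with probability at least $3/4$. In that case $X-s\,d_u$ and $X+1-s\,d_u$ both lie in $[-2\sqrt d,2\sqrt d]$, and so $D_u\ge\alpha/\sqrt d$.
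\end{proof}

\begin{lemma}\label{lem:head}
For every vertex $c$ and every sample $R$,
\[
\sum_{u\in L_c}\psi(D_u)+\frac1{300}\min\Bigl\{\frac1q,J_c\Bigr\}\ \ge\ \frac{\beta}{8\sqrt d}\bigl(|L_c|-\sqrt d\bigr)_+ .
\]
\end{lemma}
\begin{proof}
For $u\in L_c$, let $\nu_u$ be the number of edges between $c$ and $u$. All of them are out-edges of $c$, so $\sum_{u\in L_c}\nu_u\le d$. In particular, at least $(|L_c|-\sqrt d)_+$ of these leaves have $\nu_u\le\sqrt d$. Note also that $\out_u$ does not depend on the presence of $f_u$.

Suppose $u\in L_c$ is not stray. Then either $x_u(R-f_u)=0$, or $\tp_u(R-f_u)$ is parallel to $f_u$ and $\miss_u(R-f_u)=\miss_u(R+f_u)+1\le\nu_u$. In both cases $D_u\ge0$, and $D_u\ge\beta/\sqrt d$ if $\nu_u\le\sqrt d$. If $u$ is stray, then $D_u\ge-\beta\min\{1,\nu_u/\sqrt d\}$.

Let $k\le d$ be the number of stray leaves in $L_c$. Summing these bounds gives
\[
\sum_{u\in L_c}\psi(D_u)\ge\frac{\beta}{8\sqrt d}\bigl(|L_c|-\sqrt d\bigr)_+-\frac{\beta k}{8\sqrt d}-3\beta\min\{k,\sqrt d\}.
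\]
Now $k/\sqrt d\le\min\{k,\sqrt d\}\le\min\{J_c,1/q\}$ and $\beta/8+3\beta<1/300$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lambda}
$\Lambda\le\alpha(|N|+|L^*|)/\sqrt d$.
\end{lemma}
\begin{proof}
Let $v$ be an endpoint of $f\in H\cap B(R)$ with $f\ne\tp_v(R)$. Both edges are in $H$, so $v\in N$. Both are in the forest $B(R)$, so they are not parallel, and deleting $f$ leaves $\miss_v$ unchanged. Thus $\Delta_{f,v}\le\alpha/\sqrt d$, and $\Delta_{f,v}=0$ unless $v$ is the tail of $f$. Among the edges of the forest $H\cap B(R)$ with tail in $N$, at most $|N|$ have their head in $N$. The others have distinct heads in $L^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute Lemmas~\ref{lem:tail}, \ref{lem:head}, and~\ref{lem:lambda} into~\eqref{eq:master}. In Lemma~\ref{lem:head}, bound the right side from below by $\beta|L_c|/(8\sqrt d)-\beta/8$ if $c\in N$, and by zero otherwise. A head leaf outside $L^*$ forms a one-edge component of $H$ with a tail leaf, and we charge its term $-2q$ to that tail leaf. The contributions to the right side of~\eqref{eq:master} are then at least
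\[
\begin{array}{ll}
0.09-\beta/8-2\alpha&\text{for each vertex of }N,\\[2pt]
3\alpha/(32\sqrt d)-4q&\text{for each tail leaf},\\[2pt]
(\beta/8-2\alpha)/\sqrt d-2q&\text{for each vertex of }L^*.
\end{array}
\]
Each of these is at least $10^{-6}/\sqrt d$. The three classes omit at most one vertex from each component of $H$, so together they have at least $r(H)$ vertices. Therefore
\[
\E|\ALG\cap H|\ge\Bigl(p+\frac{10^{-6}q}{\sqrt d}\Bigr)r(H)\ge\Bigl(\frac1e+\frac{10^{-13}}d\Bigr)r(H).
\]
This holds for every prefix $H$, and the theorem follows.
\end{proof}

\section{Impossibility results: proof of Theorem~\ref{thm:hard}}

We first recall why numerical weights do not help a single-choice rule, and then embed single-choice instances in graphs.

\subsection{Hard inputs for single secretary}

A single-choice rule is specified by its probability of accepting the current item, given the input so far and given that it has accepted nothing yet. We allow the input to include side information from a fixed finite set.

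\begin{lemma}\label{lem:ramsey}
For all $j\ge1$ and $\varepsilon\in(0,1)$, there is a finite set $\Omega$ of powers of $1/\varepsilon$ with the following property. For every rule, there are $j$ weights in $\Omega$ on which its acceptance probabilities are within $\varepsilon/j$ of those of an ordinal rule.
\end{lemma}
\begin{proof}
Color each set $\{w_1<\dots<w_j\}\subseteq\Omega$ by a table. The table lists the acceptance probability, rounded down to a multiple of $\varepsilon/j$, for every $i\le j$, every ordering of $w_1,\dots,w_i$, and all side information. The number of colors does not depend on $\Omega$. If $\Omega$ is large, Ramsey's theorem gives $2j$ weights all of whose $j$-subsets have the same color. Take the $j$ smallest. Each subset of them is an initial segment of one of these $j$-subsets, so the common table is the required ordinal rule.
\end{proof}

Consider an instance with distinct weights from this set of $j$, on which the ordinal rule finds the maximum with probability $\gamma$. By coupling the two rules, the original rule earns at most $\gamma+2\varepsilon$ times the maximum.

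\begin{lemma}\label{lem:distribution}
For all $j$ and $\varepsilon\in(0,1)$, there is a finitely supported distribution $\mathcal D$ on sets of $j$ positive weights on which every single-choice rule earns at most $(\sigma_j+2\varepsilon)\,\E_{\mathcal D}[\max]$ in expectation.
\end{lemma}
\begin{proof}
Consider the finite zero-sum game between deterministic rules and $j$-subsets of $\Omega$. The payoff is the expected accepted weight minus $\sigma_j+2\varepsilon$ times the maximum weight. By Lemma~\ref{lem:ramsey}, every randomized rule has nonpositive payoff against some subset. The minimax theorem gives $\mathcal D$.
\end{proof}

\subsection{Embedding single secretary in dense graphs}

\begin{lemma}\label{lem:embed}
For all $j$ and $\varepsilon\in(0,1)$, there is a $k$ such that every simple graph of minimum degree at least $k$ has a subgraph $G'$ of degeneracy at most $j$ with $\rho(G')\le\sigma_j+3\varepsilon$.
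\end{lemma}
\begin{proof}
Take $\mathcal D$ from Lemma~\ref{lem:distribution}. Let $\bar w=\E_{\mathcal D}[\max]$, let $w^*$ be the largest weight that $\mathcal D$ uses, and put $\tau=\varepsilon\bar w/w^*\le1$. Place each vertex in a set $Y$ independently with probability $\tau/8$. Let $X$ be the set of vertices outside $Y$ with at least $j$ neighbors in $Y$. If $k$ is large, each vertex lies in $X$ with probability at least $1/2$. Then $\E[\tau|X|-|Y|]>0$, and we fix an outcome with $|Y|<\tau|X|$. Form $G'$ by keeping $j$ edges from each vertex of $X$ into $Y$. Ordering $X$ before $Y$ shows that its degeneracy is at most $j$.

For each $u\in X$, draw an independent set of weights from $\mathcal D$ and assign them to the edges at $u$ in random order. The heaviest edges at the vertices of $X$ form a forest, so $\E[\OPT]\ge|X|\bar w$. Fix any algorithm. Its first acceptance at $u$ defines a single-choice rule, since the rest of the input can be simulated. This acceptance thus earns at most $(\sigma_j+2\varepsilon)\bar w$ in expectation. A forest of $G'$ that meets $i$ vertices of $X$ has at most $i+|Y|$ edges. So all other acceptances together earn at most $|Y|w^*\le\varepsilon|X|\bar w$.
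\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a) and (b)]
There are simple graphs of arbitrarily large minimum degree and girth~\cite{ES63}. Applying Lemma~\ref{lem:embed} to one of them, with $j=d$, proves (a) after rescaling $\varepsilon$.

For (b), take $j\ge1/\varepsilon$, the corresponding $k$, and $d_0=jk$. Since edges can be given weight zero, $\rho(G)\le\rho(G')$ for every subgraph $G'$ of $G$. If $G$ has $j$ mutually parallel edges, then $\rho(G)\le\sigma_j+2\varepsilon$ by Lemma~\ref{lem:distribution}. Otherwise, a subgraph of $G$ of minimum degree at least $d_0$ contains a simple subgraph of minimum degree at least $k$, and Lemma~\ref{lem:embed} applies. In both cases $\rho(G)\le1/e+4\varepsilon$, and we rescale $\varepsilon$.
\end{proof}

\subsection{Hiding the number of parallel edges}

Part (c) rests on the following lemma, which is proved in Appendix~\ref{app}.

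\begin{lemma}\label{lem:stopping}
Suppose that an unknown number $j$ of items arrive at independent uniform times in $[0,1]$. For every ordinal single-choice rule that observes these times, there is a $j\in\{1,\dots,d\}$ for which it selects the best item with probability at most $1/e+O(1/d^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
Suppose that an algorithm guarantees $\gamma\,\OPT$. Fix $m\ge d$, two special vertices, and a matching of size $m$ on other vertices. For $j\le d$, consider the graph with $j$ parallel edges between the special vertices and $m-j$ uniformly chosen matching edges of weight zero. Its degeneracy is at most $d$. On the parallel edges the algorithm acts as a single-choice rule, whose side information is the sequence of endpoints seen so far. By Lemma~\ref{lem:ramsey}, some ordinal rule of this kind succeeds with probability at least $\gamma-2\varepsilon$ for every $j\le d$.

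Use this rule in the setting of Lemma~\ref{lem:stopping}. Present an item that arrives at time $t$ in position $\lceil mt\rceil$, and fill the other positions with fresh random matching edges. Two items collide with probability at most $d^2/m$. Conditioned on no collision, the simulated input has the correct distribution. Hence $\gamma-2\varepsilon-d^2/m\le1/e+O(1/d^2)$. Let $\varepsilon\to0$ and $m\to\infty$.
\end{proof}

\section{An algorithm for unknown graphs: proof of Theorem~\ref{thm:unknown}}

\paragraph{Overview.}
We run Algorithm~\ref{alg:main} with $x_v(R)=1$ for all $v\in V(R)$, which needs no advance knowledge of the graph, and with
\[
q=\frac{\theta}{4800},\qquad\text{where }\ \theta=\frac{(1-p)^{3d}}{d+1}.
\]
Now $\Lambda=0$ and $D_u=\ind{u\notin V(R-f_u)}$. The gain in Lemma~\ref{lem:master} can then be small only if almost all leaves have their vertex $z_u$ in a small set. In a sparse graph a typical leaf has few edges into such a set, and with probability $2^{-O(d)}$ none of them is sampled.

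\paragraph{Analysis.}
We keep the notation of Section~\ref{sec:gain}.

\begin{lemma}\label{lem:sparse}
$\sum_{u\in L}\E[D_u]+2\sum_z\Pr[J_z\ge1]\ge\theta|L|$.
\end{lemma}
\begin{proof}
The graph is $(d+1)$-colorable, so there is a set $U\subseteq L$ of pairwise nonadjacent vertices with $|U|\ge|L|/(d+1)$. The variables $z_u$ for $u\in U$ depend on disjoint sets of edges and are therefore independent. Put
\[
a_z=\sum_{u\in U}\Pr[z_u=z],\qquad Z=\{c_u:u\in U\}\cup\{z:a_z\ge1\}.
\]
Then $Z$ is disjoint from $U$ and $|Z|\le2|U|$, so at most $3d|U|$ edges join $U$ to $Z$. By Jensen's inequality, the expected number of $u\in U$ with no sampled edge into $Z$ is at least $(1-s)^{3d}|U|\ge\theta|L|$. For such a vertex $u$, either $D_u=1$ or $z_u$ is defined and lies outside $Z$. Hence
\[
\sum_{u\in U}\E[D_u]+\sum_{z\notin Z}a_z\ge\theta|L|.
\]
If $u\in U$ and $z_u\notin Z$, then $u$ is stray. By independence, every $z\notin Z$ thus has $\Pr[J_z\ge1]\ge1-e^{-a_z}\ge a_z/2$.
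\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
A leaf that is a root forms a one-edge component of $H$ with a leaf in $L$, so there are at most $2|L|$ leaves. Lemmas~\ref{lem:master} and~\ref{lem:sparse} give
\[
\frac{\E|\ALG\cap H|-p\,r(H)}q\ge0.09|N|+\Bigl(\frac\theta{600}-4q\Bigr)|L|\ge4q\,(|N|+|L|).
\]
The forest $I$ has $r(H)$ non-root vertices, all of which lie in $N\cup L$. Thus $\E|\ALG\cap H|\ge(1/e+4q^2)\,r(H)$ for every prefix $H$, and $4q^2=2^{-O(d)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The first two statements follow from Theorem~\ref{thm:unknown} and Theorem~\ref{thm:hard}(b). A graph of girth at least $g\ge3$ and minimum degree $k$ has at least $(k-1)^{\lfloor(g-1)/2\rfloor}$ vertices. So an $n$-vertex graph of girth at least $g(n)$ has degeneracy at most $1+n^{4/g(n)}$, which is bounded if $g(n)=\Omega(\log n)$. Conversely, for all $k,g\ge3$ there is a $k$-regular graph of girth at least $g$ on $k^{O(g)}$ vertices~\cite{ES63}. If $\liminf g(n)/\log n=0$, adding isolated vertices to these graphs shows that the class has unbounded degeneracy.
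\end{proof}

\appendix
\section{Missing proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:stopping}]
Extend the rule to any number of items by rejecting everything after the first $d$ arrivals. A \emph{record} is an item better than all earlier ones. With $j$ items, let $F_j(t)$ be the probability that no record has been accepted by time $t$, so that $F_0\equiv1$ and $F_j(0)=1$. Let $Q_j(t)$ be the probability of success given that the best item arrives at time $t$. Until the best item arrives, the rule sees the instance with $j-1$ items. Moreover, a record at time $t$ either is the best item or precedes it. Hence, for almost every $t$,
\begin{equation}\label{eq:stopping}
Q_j\le F_{j-1},\qquad -F_j'=Q_j-(1-t)F_{j-1}' .
\end{equation}

We average over $j$ with the weights $\pi_j=j^2(d+4-j)^2$ for $0\le j\le d$, continued by $\pi_{j+1}=\frac{16}{25}\pi_j$ for $j\ge d$. The numbers $\delta_j=1-\pi_j/\pi_{j+1}$ are nonincreasing, from $\delta_0=1$ down to $-9/16$. With $p=1/e$, the times $t_j=p+(1-p)\delta_j$ are therefore nonincreasing and lie in $[0,1]$. Put $b_0\equiv0$, and for $j\ge1$ put
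\[
b_j(t)=\frac{\pi_j}{t-\delta_j}\ \text{ on }[t_j,1],\qquad b_j(t)=0\ \text{ on }[0,t_j),\qquad a_j(t)=\int_t^1b_j .
\]
Since $t_j-\delta_j=p(1-\delta_j)$, we have $0\le a_j\le a_j(0)=\pi_j$. By~\eqref{eq:stopping} and integration by parts,
\[
\pi_j\int_0^1Q_j\le\int_0^1\bigl(a_jQ_j+(\pi_j-a_j)F_{j-1}\bigr)=\int_0^1\Bigl(\bigl(\pi_j+(1-t)b_j\bigr)F_{j-1}-b_jF_j\Bigr).
\]
After summing over $j\ge1$, the coefficient of $F_{j-1}(t)$ is $\pi_j+(1-t)b_j-b_{j-1}$. It equals $\pi_j$ for $t<t_j$. For $t_j<t<t_{j-1}$ it equals $\pi_j(1-\delta_j)/(t-\delta_j)\le e\pi_j$. For $t>t_{j-1}$ it equals
\[
\pi_j\Bigl(\frac{1-\delta_j}{t-\delta_j}-\frac{1-\delta_{j-1}}{t-\delta_{j-1}}\Bigr)\le0 .
\]
As $0\le F_{j-1}\le1$, we obtain
\[
\sum_{j\ge1}\pi_j\int_0^1Q_j\le\sum_{j\ge1}\pi_j\bigl(t_{j-1}+(e-1)(t_{j-1}-t_j)\bigr)
=p\sum_{j\ge1}\pi_j+(e-1)(1-p)\sum_{j\ge0}\frac{(\pi_{j+1}-\pi_j)^2}{\pi_{j+1}} .
\]
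The equality uses $\sum_{j\ge1}\pi_j\delta_{j-1}=\sum_{j\ge1}(\pi_j-\pi_{j-1})=0$ and summation by parts.

For $j<d$, we have $|\sqrt{\pi_{j+1}}-\sqrt{\pi_j}|=O(d)$ and $\pi_j/\pi_{j+1}\le25/16$, so each corresponding term of the last sum is $O(d^2)$. The geometric tails of both sums on the right are $O(\pi_d)=O(d^2)$. Therefore
\[
\sum_{j=1}^d\pi_j\int_0^1Q_j\le p\sum_{j=1}^d\pi_j+O(d^3).
\]
Since $\sum_{j=1}^d\pi_j=\Theta(d^5)$, some $j\le d$ has success probability $\int_0^1Q_j\le1/e+O(1/d^2)$.
\end{proof}

\end{document}
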